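\documentclass[11pt, a4paper]{article}
\usepackage{times, a4wide}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{Situation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fbar}{{\overline{\FF}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
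\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Multiplicities of Galois representations of weight one\\
via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiese showed that an irreducible modular mod~$p$ Galois representation,
unramified at~$p$ and with scalar Frobenius there, occurs more than once in
the modular Jacobian. We give a simpler proof of his theorem, based on the
logarithmic derivative of a $q$-expansion. An appendix removes his additional
hypothesis for $p=2$.
\end{abstract}

\section{Introduction}

Let $\rho:\Gal(\Qbar/\QQ)\to\GL_2(\Fbar_p)$ be an irreducible representation
belonging to a maximal ideal of a Hecke algebra of weight~$2$. The kernel of
that ideal on the modular Jacobian consists of copies of~$\rho$, and their
number is called the multiplicity. Work of Mazur, Ribet, Gross, Edixhoven and
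Buzzard shows that it equals~$1$ in most cases, and Kilford~\cite{K} found the
first exceptions. We refer to~\cite{KW} for the history.

The delicate case is that of weight one, i.e.\ of $\rho$ unramified at~$p$.
Here Buzzard~\cite{B} proved that the multiplicity is~$1$ if $\rho(\Frob_p)$
is non-scalar. Wiese proved the converse, assuming for $p=2$ that $\rho$ comes
from a Katz form of weight~$1$. He deduced it from the equivalence of four
conditions (\cite{W}, Theorem~4.3 and Corollary~4.4). Later, for odd~$p$ and
minimal level, Calegari and Geraghty~\cite{CG} used modularity lifting to show
that the multiplicity in the scalar case is exactly~$2$.

This article gives a simpler proof of Wiese's equivalence
(Theorem~\ref{main}) and of its corollary (Corollary~\ref{cor}). We keep his
idea of playing $T_p$ off against $\Frob_p$. However, we do not need Gross's
structure theorem for the ordinary $p$-divisible group, the comparison of
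Frobenius with Verschiebung through Hopf algebras or Honda systems, Buzzard's
exact sequence, or the Hecke algebra of weight~$p$. The geometric input is
the regular model of $X_1(Np)$, together with general facts on curves.

\subsection*{Overview}

A $p$-torsion point of the Jacobian is given by a function~$u$ whose divisor
is divisible by~$p$. We send it to $qu'(q)/u(q)$ modulo~$p$. The coefficients
of any such series satisfy $c_{pn}=c_n^p$, and this identity says that the map
turns $\Frob_p$ into~$T_p$. The map is onto the relevant space of cusp forms
(Theorem~\ref{delta}). If the multiplicity is~$1$, it splits as a map of Hecke
modules (Lemma~\ref{split}). A scalar Frobenius then forces $T_p$ to be scalar
on the eigenspace for the Hecke operators away from~$p$. But a form $g$ of
weight~$1$ contributes both $g(q)$ and $g(q^p)$ to that eigenspace, and $T_p$
sends the second to the first.

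Section~\ref{igusa} describes the cusp forms, Section~\ref{frob} constructs
the map, and Section~\ref{mult} contains the linear algebra. This proves the
theorem, and the corollary under Wiese's hypotheses. The appendix is a
supplement. It shows that in the case of multiplicity one the form of
weight~$1$ exists automatically, even for $p=2$.

\subsection*{Notations}

We put $k=\Fbar_p$ and write $^\vee$ for the $k$-linear dual. We fix
$\Qbar\subset\Qbar_p$, a reduction map $\overline{\ZZ}_p\to k$ and an
arithmetic Frobenius element $\phi\in\Gal(\Qbar_p/\QQ_p)$. Let
$K=\QQ_p^{\mathrm{nr}}(\zeta_p)$, with ring of integers~$\cO$ and
uniformiser~$\pi$. The coefficient of $q^n$ in a series~$h$ is $c_n(h)$. We
put $\theta=q\,d/dq$ and $Uh=\sum c_{pn}(h)q^n$.

For $X_1(M)$ we take the model over~$\QQ$ classifying embeddings of~$\mu_M$,
so that the cusp~$\infty$ and its parameter~$q$ are rational. Let $\TT_\ZZ$ be
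the Hecke algebra of $S_2(\Gamma_1(M))$ and $\TT=\TT_\ZZ\otimes k$. The map
$\lambda\mapsto\sum\lambda(T_n)q^n$ identifies $\TT^\vee$ with the space of
reductions of cusp forms with $q$-expansion in $\cO[[q]]$ (\cite{DI},
Section~12). On this space $T_p$ acts as~$U$. On the Jacobian, Hecke operators
act by Picard functoriality. The Albanese action is conjugate to this one, so
the choice does not affect multiplicities.

\subsection*{Situations}

The following is assumed throughout.

\begin{sit}\label{sit}
Let $p$ be a prime not dividing~$N$. We are in one of two cases:
\begin{enumerate}[(I)]
\item $p$ is odd and $M=Np$;
\item $p=2$ and $M=N$.
\end{enumerate}
Let $J$ be the Jacobian of $X=X_1(M)$. Let $\m$ be a maximal ideal of~$\TT$,
with $T_n\equiv a_n$ and $\dia d\equiv\epsilon(d)$ modulo~$\m$. Assume that
$a_p\neq0$ and that the attached representation~$\rho$ is irreducible and
unramified at~$p$.
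\end{sit}

As $\det\rho$ is unramified at~$p$, it is a Dirichlet character~$\psi$
modulo~$N$, and $\epsilon(d)=\psi(d)d^{-1}$ for $d$ prime to~$Np$. For the
same reason, $M=N$ with $p$ odd cannot occur in weight one.

Let $\n\subset\TT$ be generated by the $T_n-a_n$ with $p\nmid n$ and the
$\dia d-\epsilon(d)$. It corresponds to $\overline{\m}^{(p)}$ in~\cite{W}, and
$\m=\n+(T_p-a_p)$. Let $R$ be the product of the localisations of~$\TT$ at the
maximal ideals containing~$\n$. We put
\[ S=R^\vee\subseteq\TT^\vee,\qquad V=J[p](\Qbar)\otimes_{\TT_\ZZ}R,\qquad
r=\tfrac12\dim V[\m],\qquad r'=\tfrac12\dim V[\n]. \]
Thus $r$ is the \emph{multiplicity} of~$\rho$, and $r'$ is its multiplicity on
the kernel of~$\n$. The space $S[\m]$ is spanned by $f=\sum a_nq^n$. Finally,
let $E$ be the space of Katz cusp forms~$g$ over~$k$ of weight~$1$, level~$N$
and character~$\psi$ with $T_ng=a_ng$ for all $p\nmid n$.

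Levels $N\le4$ do not occur. For $p=2$ we would have $J=0$. For odd~$p$, the
representation~$\rho$ would come from a Katz cusp form of weight~$1$ and
level~$N$ (\cite{E1}, Theorem~4.5, and \cite{CV}). Its square would be a
non-zero regular differential on $X_1(8)_k$ or $X_1(9)_k$, and these curves
have genus~$0$. So $N\ge5$ from now on.

\subsection*{Acknowledgements}

The description of $p$-torsion classes by logarithmic differentials is due to
Cartier and Serre~\cite{S}. Its use for multiplicities goes back to
Mazur~\cite{M} and, on Igusa curves, to Wiles~\cite{Wi} and Gross~\cite{G}.
The statement of Theorem~\ref{delta} is essentially dual to \cite{W},
Proposition~2.2 and Theorem~3.1, which rest on \cite{G}, Section~12. The
simplification comes from defining the map on $q$-expansions in
characteristic zero and from splitting it. Proposition~\ref{double} is a
version of the doubling of weight one forms (\cite{E2}, Proposition~6.2, and
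\cite{W2}, Section~2). The first step of Lemma~\ref{split} is Mazur's freeness
argument, and Lemma~\ref{nonscalar} reproves Buzzard's result. The appendix
borrows from \cite{G} and~\cite{CV} the idea of detecting a companion form by
the Atkin--Lehner automorphism and a first order deformation of the special
fibre.

\section{Hecke algebras, Igusa curves and forms of weight one}\label{igusa}

In level $Np$ we write $\dia d=\dia d_N\dia d_p$, and we let
$\Delta\cong\FF_p^\times$ be the group of the $\dia d_p$. We quote the
following from \cite{KM}, Chapters~12 and~13; see also \cite{G},
Sections~5--7.

\begin{thm}[Igusa, Deligne--Rapoport, Katz--Mazur]\label{model}\
\begin{enumerate}[(a)]
\item The curve $X_1(Np)_K$ has a regular proper flat model~$\cZ$ over~$\cO$.
Its special fibre is reduced and consists of two smooth curves $I$ and~$I'$,
crossing transversally at the set~$\Sigma$ of supersingular points. The
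diamond operators preserve both curves, and the Atkin--Lehner
automorphism~$w$ at~$p$ exchanges them. The cusp~$\infty$ reduces to~$I$, and
$q$ is a formal parameter along it.
\item The Igusa curve $I$ is a Galois cover of $X_1(N)_k$ with group~$\Delta$,
defined over~$\FF_p$, totally ramified at~$\Sigma$ and \'etale elsewhere. It
carries a form~$\ba$ of weight~$1$ with $q$-expansion~$1$, divisor~$\Sigma$
and $\dia d\ba=d^{-1}\ba$. The Kodaira--Spencer map takes $\ba^2$ to a
differential with expansion $dq/q$ and divisor $p\Sigma-C$, where $C$ is the
reduced divisor of cusps.
\end{enumerate}
\end{thm}

In case~(I) we put $\cX=\cZ$. In case~(II) we let $\cX$ be the smooth model
of~$X$ over~$\cO$, whose special fibre is~$I$. We identify functions on~$I$
with their $q$-expansions and put
\[ L_m=H^0\big(I,\cO_I(m\Sigma-C)\big). \]
Then $L_0=0$, and $L_p\,dq/q$ is the space of regular differentials on~$I$.
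We make three observations.

\begin{enumerate}[(i)]
\item Say that a function $h$ has \emph{type one} if $\dia d_ph=d\cdot h$ for
all~$d$. Then $\ba h$ descends to $X_1(N)_k$. Hence the pole order of $h\neq0$
at any point of~$\Sigma$ is congruent to~$1$ modulo $p-1$. Moreover,
$g\mapsto g/\ba$ identifies the Katz cusp forms of weight~$1$ with the
functions of type one in~$L_1$.

\item The map $h(q)\mapsto h(q^p)$ is pull-back by the Frobenius endomorphism
of~$I$. It commutes with the diamond operators and multiplies orders of zeros
and poles by~$p$. Its image consists of the functions killed by~$\theta$.

\item In any local parameter~$t$, the Cartier operator sends
$\sum c_nt^n\,dt/t$ to $\sum c_{pn}^{1/p}t^n\,dt/t$. So it acts on $h\,dq/q$
as~$U$, up to a Galois conjugation which preserves each~$L_m$. The same formula
at the points of~$\Sigma$ gives
$UL_{p+1+j}\subseteq L_{p+1+\lfloor j/p\rfloor}$ for $j\ge0$. It also shows
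that $Uh$ has a pole of order~$p$ if $h$ has a simple pole in~$\Sigma$.
\end{enumerate}

\begin{lem}\label{poles}
We have $L_p\subseteq\TT^\vee\subseteq L_{2p+1}$, and $\TT^\vee=L_p$ if $p=2$.
The elements of~$S$ have type one.
\end{lem}

\begin{proof}
For $p=2$ this is clear, as $\cX$ is smooth and $\Delta$ is trivial. Let $p$
be odd and let $\cK$ be the relative dualising sheaf of~$\cX$. A regular
differential on~$I$, extended by zero on~$I'$, is a section of~$\cK$ on the
special fibre, and so lifts to~$\cX$. Hence $L_p\subseteq\TT^\vee$.

Conversely, take a cusp form with integral $q$-expansion and reduction
$h\neq0$. As a rational section of~$\cK$ it has divisor $H-mI'$, with $H$
horizontal and effective. With $\nu=\#\Sigma=-I'\cdot I'$ we get
\[ m\nu\le\deg\cK|_{I'}=\deg\Omega_I+\nu=(p+1)\nu-\#C. \]
So $m\le p$. Therefore $h\,dq/q$ is a section of $\Omega_I((p+1)\Sigma)$,
i.e.\ $h\in L_{2p+1}$.

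The order of $\Delta$ is prime to~$p$, so $\Delta$ acts on~$S$
through~$\epsilon$. Thus, for $h\in S$, the automorphism $\dia d_p$ multiplies
$h\,dq/q$ by~$d^{-1}$. As it multiplies $dq/q$ by~$d^{-2}$, the function~$h$
has type one.
\end{proof}

\begin{prop}\label{double}\
\begin{enumerate}[(a)]
\item $\dim E\le1$ and $\dim S[\n]=1+\dim E$.
\item $T_p$ is bijective on $S$, and $S\subseteq L_p$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For a cusp form $g$ of weight~$1$, both $g(q)$ and $g(q^p)$ lie in
$L_p\subseteq\TT^\vee$. These two embeddings turn $\dia d$ into $d\dia d$. By
the usual formulae on $q$-expansions they therefore commute with $T_n$ for
$p\nmid n$. So under either embedding, $E$ is the preimage of~$S[\n]$.

Let $h\in S[\n]$ with $c_1(h)=0$. Then $c_n(h)=a_nc_1(h)=0$ for $p\nmid n$. By
(ii) and Lemma~\ref{poles}, $h=g(q^p)$ with $g$ of type one in~$L_2$, and even
in~$L_1$ if $p=2$. For odd~$p$, (i) excludes double poles. So $g\in L_1$ in
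both cases, and $g\in E$. Consequently
\[ S[\n]=kf\oplus\{g(q^p): g\in E\}. \]
In the same way, an element of~$E$ with $c_1=0$ equals $g_0(q^p)$ for some
$g_0\in L_0=0$. Hence $\dim E\le1$.

(b) The socle of $S$ lies in $S[\n]$, so it suffices to check bijectivity
on~$S[\n]$. If $E=0$, use $a_p\neq0$. If $0\neq g\in E$, the image of~$U$ on
the plane $S[\n]$ contains $g=U(g(q^p))$ and~$Ug$. These are independent,
since $Ug\notin L_1$ by~(iii).

Now $S=U^2S\subseteq U^2L_{2p+1}\subseteq L_{p+1}$. For odd~$p$, (i) excludes
poles of order $p+1$. For $p=2$ we already know that $S\subseteq L_p$.
\end{proof}

\section{Frobenius, $T_p$ and the logarithmic derivative}\label{frob}

\begin{thm}\label{delta}
There is a surjective $R$-linear map $\delta:V\to S$ with
$\delta\circ\phi=T_p\circ\delta$.
\end{thm}

\begin{proof}
\emph{Construction.}
Call a divisor on $X_{\Qbar_p}$ \emph{good} if none of its points reduces to a
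cusp, i.e.\ if all have integral $j$-invariant. Galois conjugation and the
Hecke correspondences preserve good divisors. Every divisor class contains a
good divisor: after any finite extension of~$\cO$, the semi-local ring
of~$\cX$ at the cusps of the special fibre is regular, hence factorial.

For $x\in J[p](\Qbar)$, choose a good divisor~$D$ representing~$x$ and write
$pD=\dv(u)$ with $u(\infty)=1$. Then $u$ is a unit at the reduction
of~$\infty$, so $u(q)\in1+q\overline{\ZZ}_p[[q]]$. Let $\bar u$ be its
reduction and put
\[ \delta(x)=\theta\bar u/\bar u\in qk[[q]]. \]
Changing $D$ multiplies $\bar u$ by a $p$-th power. So $\delta$ is well
defined and additive.

\emph{Hecke operators.}
The class $T_nx$ is given by the function $T_nu$ obtained from~$u$ by
pull-back and norm along the correspondence. As $\dlog$ turns norms into
traces, $\dlog(T_nu)=T_n(\dlog u)$. The formula for $T_n$ on $q$-expansions
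applies to any differential which is regular at the cusps, and gives
\begin{equation}\label{hecke}
c_1\big(\theta(T_nu)/T_nu\big)=c_n(\theta u/u).
\end{equation}
Hence $c_n(\delta(x))=c_1(\delta(T_nx))$. In other words, $\delta(x)$ is the
$q$-expansion of the linear form $t\mapsto c_1(\delta(tx))$ on~$\TT_\ZZ$. So
$\delta$ takes values in~$\TT^\vee$ and is $\TT_\ZZ$-linear. Extending it
$k$-linearly and localising, we get $\delta:V\to S$.

\emph{Frobenius.}
Write $\bar u$ as an infinite product of factors $1-bq^m$. Each contributes
$-m\sum_{j\ge1}b^jq^{mj}$ to~$\delta(x)$, and this series satisfies
$c_{pn}=c_n^p$. Since $\infty$ and~$q$ are rational, we obtain
\[ c_n(\delta(\phi x))=c_n(\delta(x))^p=c_{pn}(\delta(x))=c_n(T_p\delta(x)) \]
for $x\in J[p](\Qbar)$. By $k$-linearity, $\delta\circ\phi=T_p\circ\delta$
on~$V$.

\emph{Surjectivity.}
By Proposition~\ref{double}~(b) and (iii), $S\,dq/q$ lies in the part of
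$H^0(I,\Omega_I)$ on which the Cartier operator is bijective. That part is
spanned by the differentials it fixes. These are the $\dlog v$ with
$\dv(v)=pD_0$ for some divisor~$D_0$ on~$I$ (\cite{S}, Proposition~10). As
$\delta$ is Hecke linear, it suffices to write each such $\dlog v$ as
$\delta(x)\,dq/q$ with $x\in J[p](\Qbar)$.

Since $\cX$ is semi-stable, $G=\Pic^0_{\cX/\cO}$ is a semi-abelian scheme, and
$G[p]$ is flat and quasi-finite. The special fibre of~$G$ is an extension of
the product of the Jacobians of the components by a torus (\cite{BLR}, 7.3,
9.2 and~9.4). The $k$-points of a torus form a divisible group, so the class
of~$D_0$ lifts to $G[p](k)$. By flatness it lifts further to a finite
extension of the henselian ring~$\cO$. Over that extension we obtain a line
bundle~$\cL$ on~$\cX$ with $\cL|_I\cong\cO_I(D_0)$ and a trivialisation
of~$\cL^p$.

Let $x$ be the generic fibre of~$\cL$. Let $s$ be a rational section which
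generates~$\cL$ at the cusps of the special fibre. We can compute $\delta(x)$
from the function~$s^p$, so
\begin{equation}\label{restrict}
\delta(x)\,dq/q=\dlog(s^p|_I).
\end{equation}
As $s^p|_I$ and $v$ differ by a $p$-th power, this equals $\dlog v$.
\end{proof}

\section{Consequences for multiplicities}\label{mult}

We begin with three standard properties of~$V$.

\begin{prop}\label{standard}\
\begin{enumerate}[(a)]
\item On each local factor of $R$ we have $\dim V=2\dim S$.
\item $V\cong V^\vee$ as $R$-modules.
\item The Galois modules $V[\n]$ and $V/\n V$ are direct sums of copies
of~$\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because the first rational homology of~$X$ is free of rank~$2$
over $\TT_\ZZ\otimes\QQ$. Part~(b) comes from the Weil pairing twisted by the
Fricke involution, for which the Hecke operators are self-adjoint.

For (c), the Eichler--Shimura relation reads
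$\Frob_l^2-T_l\Frob_l+l\dia l=0$ for $l\nmid Np$ in our conventions
(\cite{DI}, Section~10.2). By Chebotarev's theorem, every Galois
element~$\sigma$ satisfies the characteristic polynomial of~$\rho(\sigma)$ on
both modules. By \cite{BoLR}, Theorem~1, a module with this property is a sum
of copies of~$\rho$, as $\rho$ is two-dimensional and absolutely irreducible.
\end{proof}

\begin{lem}\label{split}
If $r=1$, then $\delta:V_\m\to S_\m$ has an $R$-linear section.
\end{lem}

\begin{proof}
The module $S_\m=R_\m^\vee$ is the injective hull of~$k$, and its endomorphism
ring is~$R_\m$. The socle of~$V_\m$ has dimension~$2$, so $V_\m$ embeds
in~$S_\m^2$. By Proposition~\ref{standard}~(a) the embedding is an
isomorphism. Hence $\delta$ has the form $(h_1,h_2)\mapsto t_1h_1+t_2h_2$ with
$t_i\in R_\m$. It is surjective and $\m S_\m\neq S_\m$, so one of the $t_i$ is
a unit.
\end{proof}

\begin{lem}\label{nonscalar}
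If $\rho(\phi)$ is non-scalar, then $V\cong S^2\cong R^2$ as $R$-modules.
\end{lem}

\begin{proof}
We work on one local factor of~$R$, with maximal ideal $\m'\ni T_p-c$. The
submodule $W=(\phi-T_p)V$ lies in $\ker\delta$, which has dimension
$\frac12\dim V$. Let $\ell\neq0$ be the image of $\rho(\phi)-c$. By
irreducibility there is a Galois element~$\sigma$ with
$\ell+\sigma\ell=k^2$. Since $V/\m'V$ is a sum of copies of~$\rho$, Nakayama's
Lemma gives $V=W+\sigma W$. Counting dimensions, we see that the sum is direct
and that $W=\ker\delta$. Hence $W\cong\sigma W\cong S$ and $V\cong S^2$.
Dualising gives $V\cong R^2$.
\end{proof}

\begin{thm}[Wiese]\label{main}
In Situation~\ref{sit} the following are equivalent.
\begin{enumerate}[(a)]
\item The corresponding Katz cusp form of weight~$1$ exists, i.e.\ $E\neq0$,
and $r=1$.
\item $R[\m]\subsetneq R[\n]$.
\item The action of $T_p$ on $R[\n]$ is not scalar.
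\item $r=1$, $r'=2$, and $\rho(\phi)$ is non-scalar.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (b) and (c) are equivalent, because $R[\m]$ is non-zero and is the
$a_p$-eigenspace of~$T_p$ on~$R[\n]$.

Suppose that $\rho(\phi)$ is non-scalar. Lemma~\ref{nonscalar} and
Proposition~\ref{double}~(a) give
\[ r=\dim R[\m]=\dim S[\m]=1,\qquad r'=\dim R[\n]=\dim S[\n]=1+\dim E\le2. \]
So each of (a), (b) and (d) says that $E\neq0$.

Suppose that $\rho(\phi)$ is a scalar~$c$. Then (d) fails, and we show that
(c) and (a) fail too. The map $\delta$ induces a surjection
\begin{equation}\label{quot}
V/\n V\twoheadrightarrow S/\n S=R[\n]^\vee.
\end{equation}
As $\phi$ acts by~$c$ on the left, $T_p$ acts by~$c$ on~$R[\n]$. So (c) fails.
Moreover, $R[\n]$ meets every local factor of~$R$, whence $c=a_p$ and
$R=R_\m$.

If now $r=1$, then $\delta:V[\n]\to S[\n]$ is surjective by
Lemma~\ref{split}. As $\phi$ acts by~$a_p$ on~$V[\n]$, so does $T_p$
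on~$S[\n]$. Hence $S[\n]=S[\m]$ is a line, and $E=0$. So (a) fails.
\end{proof}

\begin{cor}\label{cor}
In Situation~\ref{sit} we have $r>1$ if and only if $\rho(\phi)$ is scalar.
If $r=1$, all statements of Theorem~\ref{main} hold.
\end{cor}

\begin{proof}
If $\rho(\phi)$ is non-scalar, then $r=1$ by Lemma~\ref{nonscalar}.
Conversely, let $r=1$. By Theorem~\ref{main} it suffices to know that
$E\neq0$. In~\cite{W} this is taken from the companion form theorem for
odd~$p$ and is assumed for $p=2$. For all~$p$ it follows from
Proposition~\ref{companion}, since $f\in\delta(V[\m])$ by Lemma~\ref{split}.
\end{proof}

\begin{rem}\
\begin{enumerate}[(a)]
\item In \cite{W}, Theorem~4.3, statements (b) and (c) are written with the
localisation at~$\m$ in place of~$R$. By~\eqref{quot}, the minimal polynomial
of $\rho(\phi)$ kills $T_p$ on~$R[\n]$. If $\rho(\phi)$ has only one
eigenvalue, then $R=\TT_\m$ and the formulations agree. If it has two, then
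$\TT_\m[\n]=\TT_\m[\m]$, although (a) and (d) hold. In that case one must
therefore keep all local factors above~$\n$, as we have done.
\item By Corollary~\ref{cor}, the theorem remains true if (a) only asks that
$r=1$ and that $\rho$ come from some Katz cusp form of weight~$1$ and
level~$N$, with no condition on the eigenvalues at the primes dividing~$N$.
\end{enumerate}
\end{rem}

\appendix
\section{Appendix: constructing the form of weight one}

\begin{prop}\label{companion}
If $f\in\delta(V[\m])$, then $E\neq0$.
\end{prop}

\begin{proof}
We use the following relations in level~$Np$ (\cite{AL}, Section~1, and
\cite{G}, Section~6):
\begin{equation}\label{al}
T_nw^*=w^*\dia n_p^{-1}T_n\quad(p\nmid n),\qquad
\dia d\,w^*=w^*\dia d_N\dia d_p^{-1}.
\end{equation}
Moreover, $w$ is defined over $\QQ(\zeta_p)$, and
$\zeta_p\mapsto\zeta_p^{-1}$ conjugates it to $w\iota$, where
$\iota=\dia{-1}_p$.

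Let $Y\subseteq J[p](\Qbar)$ be the kernel of the maximal ideal of~$\TT_\ZZ$
below~$\m$. Then $V[\m]\subseteq Y\otimes k$. Inertia at~$p$ acts trivially
on~$Y$ by Proposition~\ref{standard}~(c), so $Y\subseteq J(K)$. If $p=2$, we
pull all classes back to $X_1(2N)$ by the forgetful map. This respects
$q$-expansions, the diamond operators and the $T_n$ with $n$ odd. The
definition of~$\delta$ and Equation~\eqref{restrict} apply on~$\cZ$ as well.

\emph{Step 1: line bundles.}
Each $x\in Y$ extends to a line bundle~$\cL$ on~$\cZ$ with $\cL^p$ trivial.
For $p=2$, extend it to the smooth model~$\cX$ and pull back. For odd~$p$,
note that $\iota=-1$ on~$Y$. Extend $-x/2$ to a line bundle~$\cL_1$ on the
regular scheme~$\cZ$. Then $\cL_1^p$ is given by a vertical divisor, which
$\iota$ fixes, so $\cL=\iota^*\cL_1\otimes\cL_1^{-1}$ will do.

Next, $\delta(w^*x)=0$. For odd~$p$, an inertia element inverting~$\zeta_p$
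sends $w^*x$ to $-w^*x$, whereas $\delta$ is invariant under inertia. For
$p=2$, the composite of~$w$ with the forgetful map is $q\mapsto q^2$, up to a
diamond operator, and $\theta$ kills series in~$q^2$. By~\eqref{restrict}, and
since only $p$-th powers have logarithmic derivative zero, $w^*\cL$ is trivial
on~$I$.

\emph{Step 2: a function on $I$.}
Trivialise $w^*\cL^p$ and choose a generator~$e$ of $w^*\cL|_I$ with $e^p=1$.
Let $s$ be a rational section of~$w^*\cL$ restricting to~$e$. Then $u=s^p$ is
a function over~$K$ which represents $w^*x$ and satisfies $u|_I=1$. Put
\[ y(x)=\frac{u-1}{\pi}\Big|_I\in k(I)/k. \]
Any other function with these properties is $cv^pu$, with $c\in1+\pi\cO$ and
$v|_I=1$, and then $v^p\equiv1\bmod\pi^2$ along~$I$. So $y$ is well defined
and additive on~$Y$. We extend it $k$-linearly.

\emph{Step 3: its poles.}
Given $P\in I$, choose $s$ to be a generator at~$P$. If $P\notin\Sigma$, it
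follows that $y(x)$ is regular at~$P$. If $P\in\Sigma$, write $\pi=tt'$, where
$t'=0$ defines~$I$ and $t=0$ defines~$I'$. Then $u=1+bt'$ with $b$ regular
at~$P$, so $y(x)=(b/t)|_I$ has at most a simple pole. On the other component,
the differential
\[ w^*\big(\delta(x)\,dq/q\big)=\dlog(u|_{I'}) \]
has the value $b(P)\,dt'$ at~$P$. So the coefficient of~$dt'$ in this value
equals the coefficient of $1/t$ in~$y(x)$. By linearity, these conclusions
hold for all $x\in Y\otimes k$.

\emph{Step 4: its coefficients.}
For $x\in Y$, choose $s$ to be a generator at all cusps of the special fibre.
Then $\theta y(x)$ is the reduction of $\pi^{-1}\theta u/u$. The functions
$\dia d u$ are equal to~$1$ on~$I$. So is $T_nu$ for $p\nmid n$, as its
expansion is a product of series $(\dia d u)(\zeta q^{d^2/n})$ with $d\mid n$
and roots of unity~$\zeta$. Thus \eqref{hecke} and~\eqref{al} give
\begin{equation}\label{coeff}
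n\,c_n(y(x))=c_1\big(y(\dia n_p^{-1}T_nx)\big),\qquad
\dia d\,y(x)=y\big(\dia d_N\dia d_p^{-1}x\big),
\end{equation}
first on $Y$ and then on $Y\otimes k$.

\emph{Step 5: conclusion.}
Take $x\in V[\m]$ with $\delta(x)=f$ and put $y=y(x)$. If $y$ is constant,
then $f\,dq/q$ vanishes on~$\Sigma$ by Step~3. Then $f\in L_{p-1}$, so
$f\in L_1$ by~(i), and $f\in E$.

Otherwise $y$ has a simple pole, so $\theta y\neq0$. Since
$\dia n_px=n^{-1}x$, Equation~\eqref{coeff} becomes
\[ c_n(y)=a_nc_1(y)\quad(p\nmid n),\qquad
\dia d\,y=d\,\psi(d)\,y\ \text{ in }k(I)/k. \]
As $\Delta$ has order prime to~$p$, we may represent $y$ by a function of type
one. Then $g=\ba y$ lies in the space $M_1$ of Katz modular forms of
weight~$1$ and level~$N$. The last display and the formulae for~$T_n$ on
$q$-expansions show that $g$ is a non-zero eigenvector in $M_1/\ker\theta$,
with character~$\psi$ and eigenvalues~$a_n$ for $p\nmid n$. These operators
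commute, so $M_1$ itself contains an eigenform with the same eigenvalues.

This eigenform is cuspidal. Indeed, a non-zero constant term at some cusp
would give $a_l=2$ for all primes $l\equiv1\bmod Np$. The restriction
of~$\rho$ to $\Gal(\Qbar/\QQ(\zeta_{Np}))$, being semi-simple with trace~$2$
and determinant~$1$, would then be trivial. So $\rho$ would have abelian
image, contrary to its irreducibility. Hence $E\neq0$.
\end{proof}

\end{document}
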